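\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
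\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{\mathbf{Spec}}

\begin{document}

\title{Kodaira--Mumford vanishing for partially ample line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $H^1(X,L^{-1})=0$ for every $q$-ample line bundle $L$ on a normal projective variety of dimension at least $2q+2$ in characteristic zero. The bound is optimal for every $q$. This determines exactly how much of the Kodaira vanishing theorem holds for $q$-ample line bundles in dimension at most $3q+2$. We give applications to ample vector bundles and ample subschemes.
\end{abstract}

\maketitle

\section{Introduction}

Partial ampleness originates in the work of Andreotti and Grauert \cite{AG62} and was given its present form by Totaro \cite{Tot13}. A line bundle $L$ on a projective variety $X$ of characteristic zero is \emph{$q$-ample} if twisting by high powers of $L$ kills the cohomology of any coherent sheaf in degrees above $q$. For $q=0$ this is ampleness. For $q>0$, it can happen that no power of $L$ has a section.

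If $X$ is smooth of dimension $n$, the obvious analogue of the Kodaira vanishing theorem would say that
\begin{equation}\label{eq:naive}
H^i(X,L^{-1})=0\quad\text{for } i<n-q.
\end{equation}
This is true when $L$ is semiample \cite{Som78}, when $L$ is defined by a reduced effective divisor with mild singularities \cite{GK15} (see also \cite{LWY19}), and when $X$ is toric \cite{BOP16}. Ottem asked whether some version of Kodaira vanishing holds for all $q$-ample line bundles, and showed that \eqref{eq:naive} fails already for $i=1$, on a flag variety of dimension three \cite[Section~9]{Ott12}. This left the problem of deciding which of these groups are forced to vanish. As far as we know, no vanishing in any positive degree was available for arbitrary $q$-ample line bundles with $q\ge1$, however large the dimension.

We solve the problem in degree one.

\begin{introtheorem}[cf.\ Theorem~\ref{th:main}]\label{th:A}
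Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed field of characteristic zero, and let $L$ be a $q$-ample line bundle on $X$. If $n\ge 2q+2$, then
\[
H^1(X,L^{-1})=0.
\]
\end{introtheorem}

The case $q=0$ is Mumford's vanishing theorem \cite{Mum67}. For every $q$ the conclusion fails on a smooth variety of dimension $2q+1$ (see Example~\ref{eg:flag}), so the bound cannot be improved.

Since $L$ need not have sections, the covering constructions behind the results quoted above are not available. We use instead the following property of the formal neighborhood of the zero section of $L$.

\begin{introtheorem}[cf.\ Theorem~\ref{th:sections}]\label{th:B}
In the setting of Theorem~\ref{th:A}, assume that $X$ is smooth and $n\ge2q+2$. Let $\widehat U$ be the completion of the total space of $L$ along the zero section, and let $A$ be ample on $X$. Then every line bundle on $\widehat U$ acquires a nonzero section after twisting by a power of $A$.
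\end{introtheorem}

A class $\epsilon\in H^1(X,L^{-1})$ exponentiates to a line bundle on $\widehat U$. We show that if a twist of this line bundle has a section then $\epsilon=0$, and Theorem~\ref{th:A} follows.

The first application concerns ample vector bundles. Le Potier's theorem \cite{LP75} gives $H^i(X,E^*)=0$ for $i\le n-r$ when $E$ is ample of rank $r$ and $X$ is smooth. Its extension to other tensor powers meets well-known obstacles \cite{PLS87,Dem88}. In degree one, however, Le Potier's range is valid for all symmetric powers, with no twist by the determinant.

\begin{introcorollary}[cf.\ Corollary~\ref{cor:sym}]
If $E$ is an ample vector bundle of rank $r$ on a normal projective variety $X$ of dimension greater than $r$, then $H^1(X,\Sym^mE^*)=0$ for all $m\ge1$.
\end{introcorollary}

The second application is to ample subschemes in the sense of \cite{Ott12}, with no restriction on their singularities.

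\begin{introcorollary}[cf.\ Corollary~\ref{cor:subscheme}]
If $Y$ is an ample subscheme of codimension $r$ of a normal projective variety $X$ of dimension at least $2r$, then the integral closures of the powers of its ideal satisfy $H^1(X,\overline{\cI_Y^m})=0$ for all $m\ge1$.
\end{introcorollary}

In the last section we consider higher degrees. Examples show that the vanishing of $H^i(X,L^{-1})$ can hold in general only if $n\ge(i+1)(q+1)$. Together with Theorem~\ref{th:A}, they settle the problem in the following range.

\begin{introcorollary}[cf.\ Corollary~\ref{cor:range}]
Let $1\le n\le 3q+2$ and $0\le i\le n$. Then $H^i(X,L^{-1})$ vanishes for every $q$-ample line bundle $L$ on every smooth projective $n$-fold $X$ if and only if $n\ge(i+1)(q+1)$.
\end{introcorollary}

With Kodaira's theorem for $q=0$, this covers all cases in dimension at most five. We expect the same criterion in every dimension (Conjecture~\ref{conj}), but we do not prove any vanishing in degrees $i\ge2$.

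\section{Partial ampleness and its dual form}

Throughout the paper, $k$ is an algebraically closed field of characteristic zero, and varieties are integral and defined over $k$.

Andreotti and Grauert \cite{AG62} proved that if the curvature of a Hermitian line bundle on a compact complex $n$-fold has everywhere at least $n-q$ positive eigenvalues, then its high powers kill cohomology in degrees above $q$. Sommese \cite{Som78} studied this cohomological property for semiample line bundles, where it means that the associated morphism has fibers of dimension at most $q$. Demailly, Peternell and Schneider \cite{DPS96} considered it for arbitrary line bundles, and Totaro \cite{Tot13} showed that its various formulations agree in characteristic zero. We only need the simplest one.

\begin{definition}
A line bundle $L$ on a projective variety $X$ is \emph{$q$-ample} if for every coherent sheaf $\cF$ we have $H^i(X,\cF\otimes L^m)=0$ for all $i>q$ and all $m\gg0$.
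\end{definition}

By the projection formula, $q$-ampleness is preserved under pull-back by finite morphisms, and in particular under restriction to subvarieties. We will use the definition through the following consequence.

\begin{lemma}\label{l:dual}
Let $f\colon X\to Z$ be a generically finite surjective morphism of projective varieties of dimension $n$, with $X$ smooth. Let $L$ be a $q$-ample line bundle and $M$ any line bundle on $Z$. Then
\[
H^i\bigl(X,f^*(M\otimes L^{-m})\bigr)=0\quad\text{for $i<n-q$ and $m\gg0$.}
\]
\end{lemma}

\begin{proof}
The Grauert--Riemenschneider theorem \cite[Theorem~4.3.9]{Laz04} states that $R^jf_*\omega_X=0$ for $j>0$. By Serre duality, the group in question is therefore dual to $H^{n-i}(Z,f_*\omega_X\otimes M^{-1}\otimes L^m)$, and $n-i>q$.
\end{proof}

Ample vector bundles give the basic examples of partially ample line bundles that are not semiample. The next lemma is standard (cf.\ \cite[Section~4]{Ott12}). We include the proof since we need a twisted version.

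\begin{lemma}\label{l:bundle}
Let $E$ be a vector bundle of rank $r$ and $M$ a line bundle on a projective variety $X$, and assume that $\Sym^mE\otimes M$ is ample for some $m\ge1$. Let $\pi\colon P\to X$ be the bundle of lines in $E$, with tautological subbundle $\ell\subset\pi^*E$. Then $L=\ell^m\otimes\pi^*M$ is $(r-1)$-ample.
\end{lemma}

\begin{proof}
Every coherent sheaf on $P$ is a quotient of a finite sum of line bundles $\cF=\ell^b\otimes\pi^*G$. By descending induction on the cohomological degree, it suffices to check the definition for these. For $t\gg0$ we have
\[
H^i(P,\cF\otimes L^t)\cong H^{i-r+1}\bigl(X,\Sym^{mt+b-r}E\otimes M^t\otimes\det E\otimes G\bigr).
\]
On the bundle $\PP(E)$ of one-dimensional quotients of $E$, the right-hand side is the cohomology of a fixed line bundle twisted by the $t$-th power of $\cO(m)\otimes M$. The latter is ample, as one sees from the Veronese embedding $\PP(E)\subset\PP(\Sym^mE\otimes M)$. Hence the group vanishes for $i>r-1$ and $t\gg0$.
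\end{proof}

\section{Line bundles on the formal neighborhood of the zero section}\label{s:formal}

In this section $X$ is a smooth projective variety of dimension $n$ and $L$ is a line bundle on $X$. Let
\[
U=\Spec_X\bigoplus_{m\ge0}L^{-m}
\]
be the total space of $L$. We identify $X$ with the zero section. We write $U_m\subset U$ for the subscheme defined by the $m$-th power of the ideal of $X$, and $\widehat U$ for the formal completion. Thus $\cO_{\widehat U}=\prod_{m\ge0}L^{-m}$. A line bundle on $X$ and its pull-backs are denoted by the same symbol.

When $L$ is ample, the existence of sections of formal line bundles belongs to Grothendieck's Lefschetz theory \cite{SGA2}. Faltings obtained algebraization theorems in higher codimension, for complete local rings and for homogeneous spaces \cite{Fal79,Fal81}, and the theorem below is in the same spirit. Its proof combines the finiteness of formal cohomology in low degrees, which goes back to Hartshorne \cite{Har68}, with the K\"unneth formula and a Koszul complex for the diagonal. Resolutions of the diagonal were applied to partial ampleness by Arapura \cite{Ara04} and Totaro \cite{Tot13}.

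\begin{theorem}\label{th:sections}
Let $A$ be a globally generated big line bundle on $X$, let $\cP$ be a line bundle on $\widehat U$, and put $P=\cP|_X$. Let $d$ be an integer with $2d>n+1$. Assume that for every $a\in\Z$
\begin{equation}\label{eq:finite}
H^i(X,P^{\pm1}\otimes A^a\otimes L^{-m})=0\quad\text{for $i<d$ and $m\gg0$.}
\end{equation}
Then $H^0(\widehat U,\cP\otimes A^a)\ne0$ for some $a$.
\end{theorem}

Theorem~\ref{th:B} is the case $d=n-q$, by Lemma~\ref{l:dual}.

\begin{proof}
\emph{Step 1: a projection.}
Since $A$ is big, after replacing it by a power we can choose a nonzero section $x_{n+1}$ of $A\otimes L^{-1}$. Choose also sections $x_0,\dots,x_n$ of $A$ without common zeros. They define a morphism $X\to\PP^n$, which is generically finite because $A$ is big. All the $x_j$ are elements of
\[
H^0(U,A)=\bigoplus_{m\ge0}H^0(X,A\otimes L^{-m}),
\]
and together they define a morphism $\psi\colon U\to\PP^{n+1}$. As $x_{n+1}$ is a nonzero linear form on the general fiber of $U\to X$, the morphism $\psi$ is dominant and generically finite.

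Let $S=k[x_0,\dots,x_{n+1}]$, and let $K=k(y_1,\dots,y_{n+1})$ be the function field of $\PP^{n+1}$, where $y_j=x_j/x_0$. The locus where $\psi$ is not \'etale has dimension at most $n$. Hence there is a nonzero form $g\in S$, divisible by $x_0$, such that $\psi$ is \'etale on $U^\circ=\{\psi^*g\ne0\}$.

\smallskip
\emph{Step 2: a cohomological functor.}
Let $W=U\times U$ and $W^\circ=U^\circ\times U^\circ$, and let $\widehat W$ be the completion of $W$ along $X\times X$. Put
\[
\cO_W(1)=A\boxtimes A,\qquad \cQ=\cP\boxtimes\cP^{-1}\in\Pic(\widehat W).
\]
Consider the graded ring $B=\bigoplus_aS_a\otimes_kS_a$. Let $\Sigma\subset B$ be the multiplicative set of tensors $f\otimes f'$, where $f$ and $f'$ are nonzero forms of the same degree.

For a graded $S$-module $M$, let $M_{(0)}$ be the degree zero part of its localization at all nonzero forms; this is a vector space over $K$. Pairs of forms of equal degree are cofinal, under divisibility, among all pairs of nonzero forms. Therefore, for any two graded $S$-modules,
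\begin{equation}\label{eq:segre}
\Bigl(\Sigma^{-1}\bigoplus_aM_a\otimes_kM'_a\Bigr)_0=M_{(0)}\otimes_kM'_{(0)}.
\end{equation}
In particular, $(\Sigma^{-1}B)_0=K\otimes_kK$.

Given a bounded complex $\cF$ of coherent sheaves on $W$, we define a $K\otimes_kK$-module by
\[
T^i(\cF)=\Bigl(\Sigma^{-1}\bigoplus_{a\in\Z}\mathbb H^i\bigl(\widehat W,\widehat{\cF}\otimes\cQ(a)\bigr)\Bigr)_0 .
\]
Completion and localization are exact, so the $T^i$ form a cohomological functor. A coherent sheaf which is zero on $W^\circ$ is annihilated by a power of $g\otimes g\in\Sigma$, so all the $T^i$ vanish on it. Consequently, a morphism of complexes which is a quasi-isomorphism over $W^\circ$ induces isomorphisms on all the $T^i$.

\smallskip
\emph{Step 3: the modules $T^i(\cO_W)$ are free for $i\le n+1$.}
The subschemes $U_m\times U_m$ are cofinal among the infinitesimal neighborhoods of $X\times X$ in $W$. They are proper over $k$, so the cohomology groups below are finite dimensional and the Mittag-Leffler condition holds. Formal cohomology is thus the inverse limit of the cohomology of the neighborhoods \cite[$0_{\mathrm{III}}$, 13.3.1]{EGA}. By the K\"unneth formula,
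\begin{equation}\label{eq:kunneth}
H^i\bigl(\widehat W,\cQ(a)\bigr)=\bigoplus_{r+s=i}\varprojlim_m\,H^r(U_m,\cP\otimes A^a)\otimes_kH^s(U_m,\cP^{-1}\otimes A^a).
\end{equation}
The kernel of the transition map
\[
H^r(U_{m+1},\cP^{\pm1}\otimes A^a)\to H^r(U_m,\cP^{\pm1}\otimes A^a)
\]
is a quotient of $H^r(X,P^{\pm1}\otimes A^a\otimes L^{-m})$. If $r<d$, then by \eqref{eq:finite} these maps are injective for $m\gg0$. Since the spaces are finite dimensional, the maps are eventually bijective.

Now let $i\le n+1$. Since $i<2d$, in each summand of \eqref{eq:kunneth} one of $r,s$ is smaller than $d$. The corresponding factor is eventually constant and finite dimensional, so the limit commutes with the tensor product. Setting
\[
V^r_\pm=\Bigl(\bigoplus_aH^r(\widehat U,\cP^{\pm1}\otimes A^a)\Bigr)_{(0)},
\]
we obtain from \eqref{eq:segre} that
\begin{equation}\label{eq:free}
T^i(\cO_W)=\bigoplus_{r+s=i}V^r_+\otimes_kV^s_-\quad\text{for } i\le n+1.
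\end{equation}
The $V^r_\pm$ are vector spaces over $K$, so this is a free $K\otimes_kK$-module.

\smallskip
\emph{Step 4: the Koszul complex.}
Let $\cK$ be the Koszul complex on $W$, placed in degrees $-n-1,\dots,0$, of the sections
\[
\delta_j=x_j\otimes x_0-x_0\otimes x_j\in H^0(W,\cO_W(1)),\qquad 1\le j\le n+1.
\]
There is a spectral sequence
\[
E_1^{-p,i}=T^i(\cK^{-p})\Longrightarrow T^{i-p}(\cK).
\]
Multiplication by $(x_0\otimes x_0)^p$ identifies $T^i(\cO_W(-p))$ with $T^i(\cO_W)$. The $i$-th row of the spectral sequence then becomes the Koszul complex of the elements $y_j\otimes1-1\otimes y_j$ with coefficients in $T^i(\cO_W)$.

These elements form a regular sequence in $k[y]\otimes_kk[y]$, of which $K\otimes_kK$ is a localization. By Step~3, it follows that $E_2^{-p,i}=0$ whenever $p>0$ and $i\le n+1$. The terms of total degree zero are those with $p=i$, and $0\le p\le n+1$. Hence $T^0(\cK)$ is a subquotient of
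\[
T^0(\cO_W)=V^0_+\otimes_kV^0_- .
\]
To prove the theorem it is therefore enough to show that $T^0(\cK)\ne0$.

\smallskip
\emph{Step 5: the diagonal.}
Let $D\subset W$ be the zero scheme of the $\delta_j$. It contains the diagonal $\Delta\cong U$. The scheme $D\cap W^\circ$ is the inverse image of the diagonal of $\mathbb A^{n+1}\times\mathbb A^{n+1}$ under an \'etale morphism. So it is smooth of pure dimension $n+1$, the complex $\cK$ resolves its structure sheaf on $W^\circ$, and $\Delta\cap W^\circ$ is one of its connected components.

Let $D'$ be the closure in $W$ of the union of the other components, with the reduced structure. The composition
\[
\cK\to\cO_D\to\cO_\Delta\oplus\cO_{D'}
\]
is a quasi-isomorphism over $W^\circ$. By Step~2, $T^0(\cO_\Delta)$ is a direct summand of $T^0(\cK)$.

The completion of $\Delta$ is $\widehat U$, and $\cQ$ restricts on it to $\cP\otimes\cP^{-1}=\cO_{\widehat U}$. An element $f\otimes f'$ of $\Sigma$ sends the section $1\in H^0(\widehat U,\cO_{\widehat U})$ to $\psi^*(ff')$. This is nonzero on $U$ because $\psi$ is dominant, hence it is nonzero on $\widehat U$. Thus $1$ defines a nonzero element of $T^0(\cO_\Delta)$, and the proof is complete.
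\end{proof}

\section{A Kodaira--Mumford vanishing theorem}

Mumford \cite{Mum67} and Ramanujam \cite{Ram72} prove vanishing in degree one by passing from coherent cohomology to Picard groups, where characteristic zero can be exploited. We do the same on the formal scheme $\widehat U$. Keeping the notation of Section~\ref{s:formal}, the exponential series defines a homomorphism of abelian sheaves $L^{-1}\to\cO_{\widehat U}^*$, and hence a map
\[
\exp\colon H^1(X,L^{-1})\to\Pic(\widehat U).
\]
The line bundles in its image are trivial on $X$.

\begin{proposition}\label{p:exp}
Let $X$ be a smooth projective variety, and let $L$ and $M$ be line bundles such that $H^0(X,M^3\otimes L^{-m})=0$ for $m\gg0$. Let $\epsilon\in H^1(X,L^{-1})$. If $\exp(\epsilon)\otimes M$ has a nonzero section on $\widehat U$, then $\epsilon=0$.
\end{proposition}

\begin{proof}
Let $F$ be the function field of $X$. Fix nonzero rational sections $z$ of $L^{-1}$ and $w$ of $M$. Represent $\epsilon$ by a cocycle $(e_{\alpha\beta}z)$, with $e_{\alpha\beta}\in F$, on a cover of $X$ by nonempty affine open sets $X_\alpha$. A nonzero section of $\exp(\epsilon)\otimes M$ is then given by nonzero power series
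\[
\sigma_\alpha(z)=\sum_{m\ge0}s_{\alpha,m}z^m\in F[[z]]
\]
such that
\begin{equation}\label{eq:section}
s_{\alpha,m}wz^m\in\Gamma(X_\alpha,M\otimes L^{-m})
\qquad\text{and}\qquad
\sigma_\alpha(z)=\exp(e_{\alpha\beta}z)\,\sigma_\beta(z).
\end{equation}

By the second condition, the series
\[
\sigma_\alpha(u)\,\sigma_\alpha(v)\,\sigma_\alpha(-u-v)\in F[[u,v]]
\]
does not depend on $\alpha$. By the first, its coefficient of $u^iv^j$, multiplied by $w^3z^{i+j}$, is a global section of $M^3\otimes L^{-i-j}$. The series is therefore a polynomial. By Lemma~\ref{l:series} below, we can write uniquely
\[
\sigma_\alpha(z)=p_\alpha(z)\exp(\lambda_\alpha z),\qquad p_\alpha\in F[z],\quad\lambda_\alpha\in F.
\]
Uniqueness and \eqref{eq:section} give $e_{\alpha\beta}=\lambda_\alpha-\lambda_\beta$. It remains to show that the rational section $\lambda_\alpha z$ of $L^{-1}$ is regular on $X_\alpha$, for then $\epsilon$ is a coboundary.

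Fix $\alpha$ and drop it from the notation. We may assume that $\lambda\ne0$. Write $p(z)=\sum_jp_jz^j$. For $m\ge\deg p$ we have
\[
m!\,s_m=\lambda^mR(m),\qquad\text{where}\quad R(t)=\sum_jp_j\lambda^{-j}\,t(t-1)\cdots(t-j+1).
\]
The polynomial $R\in F[t]$ is nonzero since $p$ is.

Let $\nu$ be the order of vanishing along a prime divisor which meets $X_\alpha$. Write $R=cR_0$, where $c\in F^*$ and $R_0$ has coefficients in the valuation ring of $\nu$ and nonzero reduction. The residue field has characteristic zero, so $\nu(m!)=0$, and $\nu(R_0(m))=0$ for all but finitely many integers $m$. The first condition in \eqref{eq:section} now gives
\[
0\le\nu(s_mwz^m)=m\,\nu(\lambda z)+\nu(cw)\quad\text{for all } m\gg0.
\]
Hence $\nu(\lambda z)\ge0$. As the prime divisor was arbitrary, $\lambda z$ is regular on $X_\alpha$.
\end{proof}

\begin{lemma}\label{l:series}
Let $F$ be a field of characteristic zero, and let $\sigma\in F[[z]]$ be a nonzero series such that $Q(u,v)=\sigma(u)\sigma(v)\sigma(-u-v)$ is a polynomial. Then $\sigma(z)=p(z)\exp(\lambda z)$ for unique $p\in F[z]$ and $\lambda\in F$.
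\end{lemma}

\begin{proof}
If $p\exp(\lambda z)=\widetilde p\exp(\widetilde\lambda z)$, then the constant $\widetilde\lambda-\lambda$ is the logarithmic derivative of the rational function $p/\widetilde p$. Such a derivative vanishes at infinity, which proves uniqueness. By uniqueness and Galois descent, we may assume for the existence that $F$ is algebraically closed.

Dividing $\sigma$ by a monomial divides $Q$ by a homogeneous polynomial. The quotient, being a power series with finitely many nonzero homogeneous components, is still a polynomial. So we may assume that $\sigma(0)=1$. With $\phi=\log\sigma$, we have
\[
\log Q=\phi(u)+\phi(v)+\phi(-u-v),
\]
and therefore
\begin{equation}\label{eq:pde}
\partial_u\partial_v(\partial_u-\partial_v)\log Q=0.
\end{equation}
Let $h$ be an irreducible factor of $Q$, of multiplicity $e$. The left-hand side of \eqref{eq:pde} is a rational function. It is the sum of
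\[
2e\,\frac{h_uh_v(h_u-h_v)}{h^3}
\]
and of terms with a pole of order at most two along $h$. Thus $h$ divides one of $h_u$, $h_v$, $h_u-h_v$, and that polynomial is zero by reason of degree. So $h$ is a polynomial in $v$, in $u$, or in $u+v$.

It follows that $Q=p_1(u)p_2(v)p(-u-v)$ for polynomials $p_1,p_2,p$ with constant term $1$. Applying $\partial_u\partial_v$ to the two expressions for $\log Q$, we find $\phi''=(\log p)''$. Hence $\phi=\log p+\lambda z$ for some $\lambda\in F$.
\end{proof}

We can now prove Theorem~\ref{th:A}. As in Mumford's theorem, we allow a generically finite pull-back.

\begin{theorem}\label{th:main}
Let $f\colon X\to Z$ be a generically finite surjective morphism of projective varieties of dimension $n$, with $X$ normal, and let $L$ be a $q$-ample line bundle on $Z$. If $n\ge2q+2$, then $H^1(X,f^*L^{-1})=0$.
\end{theorem}

\begin{proof}
Let $\mu\colon X'\to X$ be a projective resolution. Since $X$ is normal, $\mu_*\cO_{X'}=\cO_X$, and the Leray spectral sequence shows that $H^1(X,f^*L^{-1})$ injects into $H^1(X',\mu^*f^*L^{-1})$. We may therefore assume that $X$ is smooth.

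Let $A$ be the pull-back of a very ample line bundle on $Z$; it is globally generated and big. Put $d=n-q$, so that $2d\ge n+2$. By Lemma~\ref{l:dual}, for every $a\in\Z$ we have
\begin{equation}\label{eq:hyp}
H^i(X,A^a\otimes f^*L^{-m})=0\quad\text{for $i<d$ and $m\gg0$.}
\end{equation}
Let $\widehat U$ be the formal scheme attached to $f^*L$, and let $\epsilon\in H^1(X,f^*L^{-1})$. The line bundle $\cP=\exp(\epsilon)$ is trivial on $X$, so \eqref{eq:hyp} is the hypothesis of Theorem~\ref{th:sections}. Hence $\cP\otimes A^a$ has a nonzero section for some $a$. By the case $i=0$ of \eqref{eq:hyp}, Proposition~\ref{p:exp} applies with $M=A^a$, and we conclude that $\epsilon=0$.
\end{proof}

The case $i=1$ of the following example shows that the bound on the dimension is sharp. For $i=q=1$ it is Ottem's example \cite[Section~9]{Ott12}. Grassmannians were used in a similar way to test vanishing theorems for tensor powers in \cite{Dem88}.

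\begin{example}\label{eg:flag}
Fix $i\ge1$ and $q\ge0$, and let $V$ be a vector space of dimension $i+q+1$. Let $X$ be the variety of flags $S_i\subset S_{i+1}\subset V$ with $\dim S_j=j$. Let $G$ and $G'$ be the Grassmannians parametrizing $S_i$ and $S_{i+1}$, respectively. Then
\[
\dim X=(i+1)(q+1)-1.
\]
Over $G$, the variety $X$ is the bundle of lines in the universal quotient $E=V/S_i$, which has rank $q+1$. The tautological subbundle is $\ell=S_{i+1}/S_i$. Since $E$ is globally generated and $\det E$ is ample, $\Sym^iE\otimes\det E$ is ample. By Lemma~\ref{l:bundle}, the line bundle
\[
L=\ell^i\otimes\det E\cong\ell^{i+1}\otimes(\det S_{i+1})^{-1}
\]
is $q$-ample.

Over $G'$, the variety $X$ is the $\PP^i$-bundle of one-dimensional quotients of $S_{i+1}$, with $\cO(1)=\ell$. Thus $L^{-1}\cong\omega_{X/G'}$, and
\[
H^i(X,L^{-1})\cong H^0(G',\cO_{G'})\ne0.
\]
\end{example}

\begin{remark}
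Take $i=1$ in the example, and let $\epsilon\in H^1(X,L^{-1})$ be nonzero. By Lemma~\ref{l:dual} and Proposition~\ref{p:exp}, no twist of $\exp(\epsilon)$ by a line bundle on $X$ has a nonzero section. So the bound in Theorem~\ref{th:B} is sharp as well. The assumption on the characteristic in Theorem~\ref{th:A} is needed already for $q=0$, by Raynaud's examples \cite{Ray78}.
\end{remark}

\section{Applications to ample vector bundles and subschemes}

We begin with symmetric powers. Taking $M=\cO_X$ below gives the statement of the introduction, since symmetric powers of ample bundles are ample in characteristic zero.

\begin{corollary}\label{cor:sym}
Let $X$ be a normal projective variety of dimension $n$, let $E$ be a vector bundle of rank $r<n$, and let $M$ be a line bundle. If $m\ge1$ and $\Sym^mE\otimes M$ is ample, then
\[
H^1(X,\Sym^mE^*\otimes M^{-1})=0.
\]
\end{corollary}

\begin{proof}
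In the notation of Lemma~\ref{l:bundle}, this group is $H^1(P,L^{-1})$, and $L$ is $(r-1)$-ample. The variety $P$ is normal of dimension $n+r-1\ge2(r-1)+2$, so Theorem~\ref{th:main} applies.
\end{proof}

The tangent bundle of $\PP^n$ shows that the condition $r<n$ is needed. Applied to normal bundles, the corollary says that in small codimension a line bundle extends in at most one way to an infinitesimal neighborhood.

\begin{corollary}
Let $Y$ be a normal projective variety, regularly embedded in a variety $X$ with codimension $r<\dim Y$ and with ample normal bundle $N$. Let $Y_m$ be the subscheme defined by $\cI_Y^m$. Then $\Pic(Y_m)\to\Pic(Y)$ is injective for all $m\ge1$.
\end{corollary}

\begin{proof}
By the exact sequence
\[
0\to\Sym^mN^*\to\cO_{Y_{m+1}}^*\to\cO_{Y_m}^*\to1,
\]
the kernel of $\Pic(Y_{m+1})\to\Pic(Y_m)$ is a quotient of $H^1(Y,\Sym^mN^*)$. This group is zero by Corollary~\ref{cor:sym}.
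\end{proof}

Following Ottem \cite{Ott12}, one calls a closed subscheme $Y\subset X$ of codimension $r$ \emph{ample} when the blow-up along $Y$ has $(r-1)$-ample exceptional divisor. That divisor may be nonreduced and very singular, so the vanishing theorems for reduced divisors do not apply to it or to its multiples.

\begin{corollary}\label{cor:subscheme}
Let $X$ be a normal projective variety of dimension $n$.
\begin{enumerate}
\item If $D$ is an effective $q$-ample Cartier divisor and $n\ge2q+2$, then $H^0(D,\cO_D)=k$, and $H^1(X,\cO_X)\to H^1(D,\cO_D)$ is injective.
\item If $Y\subset X$ is an ample subscheme of codimension $r$ and $n\ge2r$, then $H^1(X,\overline{\cI_Y^m})=0$ for all $m\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the divisor $D$ is nonzero, because $\cO_X$ is not $q$-ample for $q<n$. Both assertions then follow from $H^1(X,\cO_X(-D))=0$.

For (2), let $\mu\colon X'\to X$ be the normalized blow-up along $Y$, and write $\cI_Y\cO_{X'}=\cO_{X'}(-D)$. Normalization is finite, so $D$ and its positive multiples are $(r-1)$-ample. We have $\mu_*\cO_{X'}(-mD)=\overline{\cI_Y^m}$ (see \cite[Section~9.6.A]{Laz04}). Hence $H^1(X,\overline{\cI_Y^m})$ injects into $H^1(X',\cO_{X'}(-mD))$, which vanishes by Theorem~\ref{th:main}.
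\end{proof}

Koll\'ar, Miyaoka and Mori proved that the relative anticanonical bundle of a generically smooth fibration over a curve is never ample \cite{KMM92}. For families of curves we obtain a partially ample version of this fact, which is sharp by Example~\ref{eg:flag}.

\begin{corollary}
Let $f\colon X\to Y$ be a surjective morphism of smooth projective varieties with $\dim X=\dim Y+1$. If $\omega_{X/Y}^{-1}$ is $q$-ample, then $\dim Y\le2q$.
\end{corollary}

\begin{proof}
Exterior product with pull-backs of top forms on $Y$ gives a map $\Omega^1_X\to\omega_{X/Y}$. Along a general fiber $C$, this is the restriction map $\Omega^1_X|_C\to\omega_C$. The image in $H^1(X,\omega_{X/Y})$ of the first Chern class of an ample line bundle therefore restricts to a nonzero class on $C$. So $H^1(X,\omega_{X/Y})\ne0$, and Theorem~\ref{th:main} gives $\dim X\le2q+1$.
\end{proof}

\section{Vanishing in higher degrees}

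For $q=1$, Example~\ref{eg:flag} and Serre duality give $H^{i+1}(X,\omega_X\otimes L)\ne0$ with $i$ arbitrarily large. Hence there is no vanishing theorem for $H^j(X,\omega_X\otimes L)$ whose range depends on $q$ alone. The examples suggest the following form of Kodaira vanishing.

\begin{conjecture}\label{conj}
Let $L$ be a $q$-ample line bundle on a smooth projective variety $X$ of dimension $n$. Then $H^i(X,L^{-1})=0$ whenever $n\ge(i+1)(q+1)$.
\end{conjecture}

For $q=0$ this is Kodaira's theorem. For every $q$, no larger range is possible.

\begin{proposition}\label{p:necessary}
Let $n\ge1$ and $0\le i\le n$. If $n<(i+1)(q+1)$, then there is a $q$-ample line bundle $L$ on a smooth projective $n$-fold $X$ with $H^i(X,L^{-1})\ne0$.
\end{proposition}

\begin{proof}
If $i=0$, then $n\le q$ and the trivial line bundle on any $X$ will do. If $i\ge1$, start from Example~\ref{eg:flag}, whose dimension is at least $n$. Suppose that $(X,L)$ is an example with $\dim X>n$, and let $Z\subset X$ be a smooth hypersurface section of large degree. Since $i<\dim X$, Serre duality and Serre vanishing give $H^i(X,L^{-1}(-Z))=0$. Thus $H^i(X,L^{-1})$ injects into $H^i(Z,L^{-1}|_Z)$, and $L|_Z$ is $q$-ample. We repeat this until the dimension is $n$.
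\end{proof}

\begin{corollary}\label{cor:range}
Conjecture~\ref{conj} holds for $i\le1$, and hence for all $i$ when $n\le3q+2$. Consequently, if $1\le n\le3q+2$ and $0\le i\le n$, the group $H^i(X,L^{-1})$ vanishes for all $q$-ample line bundles on all smooth projective $n$-folds exactly when $n\ge(i+1)(q+1)$.
\end{corollary}

\begin{proof}
If $n\ge q+1$, then $H^0(X,L^{-m})=0$ for $m\gg0$ by Lemma~\ref{l:dual}. Taking powers of sections, we get $H^0(X,L^{-1})=0$. The case $i=1$ is Theorem~\ref{th:main}. If $n\le3q+2$, the inequality $n\ge(i+1)(q+1)$ forces $i\le1$. The converse is Proposition~\ref{p:necessary}.
\end{proof}

Our method is specific to degree one, because it turns a cohomology class into a line bundle. The first case of Conjecture~\ref{conj} that remains open is the vanishing of $H^2(X,L^{-1})$ for a $1$-ample line bundle on a sixfold.

\end{document}
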